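\documentclass[10pt]{article}
\usepackage{fullpage,amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Corollary}{Corollary}[section]
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\HH{\mathbb{H}}
\def\HP{\mathbb{H}P}
\def\HB{\mathbf{H}}
\def\EB{\mathbf{E}}
\def\SB{\mathbf{S}}
\def\Sp{\mathbf{Sp}}
\def\SU{\mathbf{SU}}
\def\SO{\mathbf{SO}}
\def\Sym{\mathrm{Sym}}
\def\tr{\operatorname{tr}}
\def\ind{\operatorname{ind}}
\def\ch{\operatorname{ch}}
\def\proof{\noindent{\bf Proof.}\hskip2mm}
\def\qed{\quad$\Box$\medskip}

\title{Dirac Eigenvalues and Maps to Quaternionic Projective Space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Kramer, Semmelmann and Weingart characterized $\HP^n$ among quaternionic K\"ahler manifolds by a lower bound for the Dirac spectrum. We prove a reverse inequality which needs no assumption on holonomy or curvature. If a closed oriented Riemannian $4n$--manifold admits a homologically nontrivial $1$--Lipschitz map to $\HP^N$ for some $N$, then every Dirac operator on it has an eigenvalue with $\lambda^2\le 4n(n+3)$. The only limiting manifold is $\HP^n$. We also prove a sharp inequality between scalar curvature and the curvature of a connection with structure algebra $\mathfrak{su}(2)$, whose limiting manifolds are exactly the Wolf spaces.
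\end{abstract}

\tableofcontents

\section{Introduction}

Let $\HP^n$ carry its symmetric metric with sectional curvature between $1$ and $4$. Its scalar curvature is $\kappa=16n(n+2)$, and the square of its Dirac operator has first eigenvalue $4n(n+3)$, see \cite{Mil}. Kramer, Semmelmann and Weingart \cite{KSW1} showed that
$$
\lambda^2\;\ge\;4n(n+3)
$$
for all Dirac eigenvalues of a compact quaternionic K\"ahler spin manifold with the same dimension and scalar curvature. In \cite{KSW2} they translated equality into a Killing equation, and in \cite{KSW3} they deduced that it occurs only for $\HP^n$. By the recent solution of the LeBrun--Salamon conjecture \cite{LS}, \cite{OAI}, \cite{HLW}, all manifolds to which this estimate applies are Wolf spaces. The classification problem in negative scalar curvature remains open, and we do not address it.

Here we ask whether the Dirac operator singles out $\HP^n$ among \emph{all} Riemannian manifolds. Let $M^{4n}$ be closed, connected and oriented. We call a smooth map $f:M\to\HP^N$ \emph{essential} if $f_*[M]\neq0$ in $H_{4n}(\HP^N;\mathbb Z)$. The dimension $N$ is arbitrary, so such maps exist whenever $M$ carries an $\SU(2)$--bundle with $c_2^n\ne0$. Our main result, Theorem \ref{main}, states that if there is an essential map with $\|df\|\le1$, then every Dirac operator on $M$, twisted or not, has an eigenvalue with
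$$
\lambda^2\;\le\;4n(n+3).
$$
If one of these operators has no eigenvalue with $\lambda^2<4n(n+3)$, then $f$ is an isometry onto a projective subspace $\HP^n\subset\HP^N$.

Upper bounds of this kind go back to Vafa and Witten \cite{VW}, whose method we follow, see also \cite{Baum}. Sharp versions were proved for metrics larger than a symmetric one by Herzlich on spheres \cite{Her}, by Davaux and Min-Oo on complex projective spaces \cite{DM}, and by Goette on a class of symmetric spaces including $\HP^n$ \cite{Goe}. B\"ar \cite{Bar} obtained the sharp bound, with rigidity, for maps of nonzero degree to a sphere. In all these sharp results source and target have the same dimension, and the pointwise estimate comes from a Casimir calculation.

For $N>n$ there is no such calculation, because the image of $df$ can be any real subspace of $\HH^N$. The core of this article is an inequality in the Clifford algebra, Theorem \ref{cliff}, which shows that the quaternionic subspaces are extremal. It may be regarded as an operator version of Wirtinger's inequality. The test spinors to which it is applied take values in $\Lambda^k\C^{2N+2}$. For $k=n=N$ the primitive part of this trivial bundle is the bundle on which the Killing connection of \cite{KSW2} is defined.

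In the last section we treat scalar curvature. Theorem \ref{scal} characterizes $\HP^n$, and more generally the Wolf spaces, by a pointwise inequality between $\kappa$ and the curvature of an auxiliary connection. It implies a theorem of Llarull type \cite{Lla} for essential maps to $\HP^N$. The closest earlier results are those of Goette and Semmelmann \cite{GS}, which include the case $N=n$, and the comass estimates for line bundles of Cecchini, Hirsch and Zeidler \cite{CHZ} and Stryker \cite{Str}.

\section{Spin Geometry of Maps to $\HP^N$}

\subsection{Preliminaries on Clifford Algebras}

Let $W$ be a Euclidean vector space with anticommuting orthogonal complex structures $I_1$, $I_2$, $I_3=I_1I_2$, and put $I_0=\mathrm{id}$. Indices $\mu,\nu$ run from $0$ to $3$ and indices $a,b,c$ from $1$ to $3$. For $\mu\ne\nu$ we write
$$
I_\mu^{-1}I_\nu=\varepsilon_{\mu\nu}I_{a(\mu,\nu)},\qquad \varepsilon_{\mu\nu}=-\varepsilon_{\nu\mu}=\pm1 .
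$$
For fixed $\nu$ the index $a(\mu,\nu)=a(\nu,\mu)$ takes each value once.

The operator norm is denoted by $\|\cdot\|$ and the Hilbert--Schmidt norm by $\|\cdot\|_2$. For a linear map $u:\R^d\to W$ we put $u_j=ue_j$. We call $u$ a contraction if $\|u\|\le1$ and an isometry if $u^tu=1$. If $\dim W\ge d$, the singular value decomposition shows that every contraction is a convex combination of isometries. To an isometry we associate the skew matrices $\omega_a=u^tI_au$ and the normal parts $z_a=I_au-u\omega_a$. Then
\begin{equation}\label{defect}
z_a^tz_a=1-\omega_a^t\omega_a,\qquad \delta(u):=\sum_a\|z_a\|_2^2=3d-\sum_a\|\omega_a\|_2^2 .
\end{equation}
The number $\delta(u)$ vanishes if and only if the image of $u$ is a quaternionic subspace.

We regard the complex Clifford algebra of $\R^d\oplus W$ as the $C^*$--algebra with selfadjoint generators $\gamma_1,\dots,\gamma_d$ and $\chi(w)$, depending linearly on $w\in W$, subject to
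$$
\{\gamma_j,\gamma_l\}=2\delta_{jl},\qquad \{\chi(w),\chi(w')\}=2(w,w'),\qquad \{\gamma_j,\chi(w)\}=0 .
$$
The Clifford algebra of a subspace embeds isometrically. A real skew matrix $\alpha$ defines the skewadjoint element $\Omega(\alpha)=\sum_{j,l}\alpha_{jl}\gamma_j\gamma_l$, and
\begin{equation}\label{spinlift}
[\Omega(\alpha),\gamma_l]=4\sum_j\alpha_{jl}\gamma_j,\qquad [\Omega(\alpha),\Omega(\alpha')]=4\,\Omega([\alpha,\alpha']).
\end{equation}
We abbreviate $\Omega_a=\Omega(\omega_a)$. Hermitean products $\langle\,,\rangle$ are antilinear in the first argument, and $(\,,)$ is their real part.

\subsection{The Tautological Bundles}

Consider $V=\HH^{N+1}$ as a right $\HH$--module. Let $I_1$ and $I_2$ be right multiplication by $i$ and $j$, and use $I_1$ to identify $V$ with $\C^{2N+2}$. A map $f:M\to\HP^N$ splits the trivial bundle as
$$
M\times V=\HB\oplus\EB,\qquad \HB_x=f(x),\quad \EB_x=f(x)^\perp .
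$$
Both summands carry the projected connections. The bundle $\HB$ has structure group $\SU(2)$, and $f$ is essential if and only if $c_2(\HB)^n[M]\neq0$. In particular $N\ge n$ for an essential map.

The tangent space of $\HP^N$ at $p$ is $\mathrm{Hom}_\HH(p,p^\perp)$, where $|A|=|Ah|$ for any unit vector $h\in p$. Thus $A_X:=df(X)$ is a homomorphism $\HB\to\EB$. The trivial connection $\partial$ and the direct sum connection $\nabla$ are related by
\begin{equation}\label{conn}
\partial_X=\nabla_X+A_X-A_X^* .
\end{equation}
As $\partial$ is flat, the curvature of $\HB$ is $F_{X,Y}=A_X^*A_Y-A_Y^*A_X$. Hence
\begin{equation}\label{gram}
A_X^*A_Y=(df(X),df(Y))\,\mathrm{id}+\tfrac12F_{X,Y}.
\end{equation}

\subsection{Twisted Dirac Operators}

A \emph{Dirac bundle} $\mathcal S$ is a nonzero hermitean vector bundle with a metric connection and a parallel skewadjoint Clifford multiplication. By a Dirac operator we mean the operator $D=\sum e_j\cdot\nabla_{e_j}$ of such a bundle. Locally $\mathcal S$ is the spinor bundle $\SB$ twisted by an auxiliary bundle, but $M$ need not be spin. The volume element defines a selfadjoint involution $\Gamma$ of $\mathcal S$ which anticommutes with vectors. We write $D_{\mathbf B}$ for $D$ twisted by a further bundle $\mathbf B$, and take indices with respect to $\Gamma$.

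The following lemma rests on counting the zeros of an index polynomial, a device familiar in quaternionic geometry from \cite{Sal}.

\begin{Lemma}\label{index}
Let $\HB$ be an $\SU(2)$--bundle over $M^{4n}$ with $c_2(\HB)^n[M]\ne0$. Then there is a least integer $k\ge0$ with $\ind D_{\Sym^k\HB}\ne0$, and $k\le n$. If $\HB\oplus\EB$ is trivial, then also $\ind D_{\Lambda^k\EB}\neq0$.
\end{Lemma}

\proof
Let $\pm h$ be the Chern roots of $\HB$. By the index theorem for Clifford modules \cite[Chapter 4]{BGV},
$$
\ind D_{\Sym^q\HB}=P(q+1),\qquad P(x)=\int_M\widehat A(M)\,\ch(\mathcal S/\SB)\,\frac{\sinh xh}{\sinh h}\,.
$$
The degree zero part of $\ch(\mathcal S/\SB)$ is $2^{-2n}\operatorname{rank}\mathcal S$, and $h^{2n}[M]\ne0$. So $P$ is an odd polynomial of degree exactly $2n+1$. It cannot vanish at all of $1,\dots,n+1$, for then it would have $2n+3$ zeros. This proves the first claim. If $\HB\oplus\EB$ is trivial of rank $r$, then in $K$--theory
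$$
[\Lambda^k\EB]=\sum_{q=0}^k(-1)^q\binom{r}{k-q}[\Sym^q\HB].
$$
By minimality of $k$ only the term $q=k$ contributes to the index.
\qed

\section{A Wirtinger Inequality in the Clifford Algebra}

For a linear map $v:\R^d\to W$ we define the selfadjoint elements
$$
B_\mu(v)=i\sum_j\gamma_j\,\chi(I_\mu v_j),\qquad \Psi(v)=\sum_\mu B_\mu(v)^2 .
$$
They do not depend on the orthonormal base of $\R^d$. The number $\|\Psi(v)\|^{1/2}$ is the norm of the column, and also of the row, with entries $B_\mu(v)$. In particular it is a seminorm in $v$. This section is devoted to the proof of the following theorem.

\begin{Theorem}\label{cliff}
Every contraction $u:\R^d\to W$ satisfies $\|\Psi(u)\|\le d(d+12)$. If equality holds for an isometry $u$, then its image is a quaternionic subspace.
\end{Theorem}

\subsection{Commutator Formulas}

Fix an isometry $u$ and put $B_\mu=B_\mu(u)$ and $\chi_j^\mu=\chi(I_\mu u_j)$. For $\mu\ne\nu$ let
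$$
X_{\mu\nu}=\sum_j\chi_j^\mu\chi_j^\nu,\qquad \Omega_{\mu\nu}=\varepsilon_{\mu\nu}\Omega_{a(\mu,\nu)} .
$$
Both are skewadjoint and antisymmetric in $\mu,\nu$, since $I_\mu u_j\perp I_\nu u_j$.

\begin{Lemma}\label{comm}
For $\mu\neq\nu$ and $a=a(\mu,\nu)$ we have
$$
[B_\mu,B_\nu]=2(X_{\mu\nu}+\Omega_{\mu\nu}),\qquad [B_\mu,X_{\mu\nu}]=2B_\nu(u+I_a^{-1}u\omega_a).
$$
Moreover, for each $a$,
$$
\sum_\mu B_\mu(I_au)B_\mu=-\sum_{a(\mu,\nu)=a}\varepsilon_{\mu\nu}(X_{\mu\nu}+\Omega_{\mu\nu}),
$$
where the sum on the right runs over four ordered pairs.
\end{Lemma}

\proof
Since $(I_\mu u_l,I_\nu u_j)=\varepsilon_{\mu\nu}(\omega_a)_{lj}$, the Clifford relations give
$$
[B_\mu,\gamma_j]=-2i\chi_j^\mu,\qquad [B_\mu,\chi_j^\mu]=2i\gamma_j,\qquad [B_\mu,\chi_j^\nu]=2i\varepsilon_{\mu\nu}\sum_l(\omega_a)_{lj}\gamma_l .
$$
The first formula follows by the Leibniz rule. In the same way
$$
[B_\mu,X_{\mu\nu}]=2B_\nu+2i\varepsilon_{\mu\nu}\sum_{j,l}(\omega_a)_{jl}\gamma_l\chi_j^\mu=2B_\nu+2\varepsilon_{\mu\nu}B_\mu(u\omega_a),
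$$
and $\varepsilon_{\mu\nu}I_\mu=I_\nu I_a^{-1}$ yields the second. Finally $I_\mu I_a=\varepsilon_{\mu\nu}I_\nu$. Thus the left side of the third formula is $\sum\varepsilon_{\mu\nu}B_\nu B_\mu=-\frac12\sum\varepsilon_{\mu\nu}[B_\mu,B_\nu]$.
\qed

\subsection{Extremal Isometries}

Let $\beta_d$ be the supremum of $\|\Psi(u)\|$ over all $W$ and all contractions $u:\R^d\to W$. The image of $u$ spans at most $d$ quaternionic dimensions, so it suffices to consider $W=\HH^d$. Hence the supremum is attained, and by convexity it is attained at an isometry. We have $\beta_0=0$ and $\beta_1=4$, and the triangle inequality gives
\begin{equation}\label{step}
\sqrt{\beta_j}\le\sqrt{\beta_{j-1}}+2 .
\end{equation}

We argue by induction on $d\ge1$. For the rest of this section assume
\begin{equation}\label{hyp}
\beta_j\le j(j+12)\quad\text{for }j<d,\qquad\qquad \beta:=\beta_d\ge d(d+12),
\end{equation}
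and let $u:\R^d\to W$ be any isometry with $\|\Psi(u)\|=\beta$. Both claims of Theorem \ref{cliff} follow once we show that $\beta=d(d+12)$ and $\delta:=\delta(u)=0$. Choose a unit vector $\psi$ in a faithful $*$--representation with $\Psi(u)\psi=\beta\psi$, and consider the linear functional
$$
\ell(v)=\sum_\mu(B_\mu(v)\psi,B_\mu\psi).
$$
It satisfies $\ell(u)=\beta$ and $\ell(v)\le\sqrt\beta\,\|\Psi(v)\|^{1/2}\le\beta\|v\|$.

\begin{Lemma}\label{first}
$\displaystyle\sum_a\ell(I_a^{-1}u\omega_a)\le3\beta-\sqrt\beta\,\delta$.
\end{Lemma}

\proof
Write $\ell(v)=\tr(m^tv)$, and let $m=\sum y_jp_jq_j^t$ be a singular value decomposition. The trace norm is dual to the operator norm, so $\sum y_j=\beta=\sum y_j(p_j,uq_j)$. Hence $p_j=uq_j$ whenever $y_j>0$. This means $m=uY$, where $Y$ is symmetric with trace $\beta$.

For a unit vector $e$ the contraction $u(1-ee^t)$ has rank $d-1$. Therefore
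$$
(Ye,e)=\beta-\ell\big(u(1-ee^t)\big)\ge\sqrt\beta\,\big(\sqrt\beta-\sqrt{\beta_{d-1}}\big)\ge\sqrt\beta ,
$$
where we used \eqref{hyp} and $\sqrt{d(d+12)}\ge\sqrt{(d-1)(d+11)}+1$. Now \eqref{defect} gives
$$
\ell(I_a^{-1}u\omega_a)=\tr(Y\omega_a^t\omega_a)=\beta-\tr(Yz_a^tz_a)\le\beta-\sqrt\beta\,\|z_a\|_2^2 .\quad\Box
$$

\begin{Lemma}\label{hs}
Every linear map $v:\R^d\to W$ satisfies $\|\Psi(v)\|\le(d+21)\|v\|_2^2$.
\end{Lemma}

\proof
By \eqref{step} and \eqref{hyp} we have $\sqrt{\beta_j}\le b_j:=\min(2j,j+7)$ for all $j\le d$. Let $\sigma_1\ge\dots\ge\sigma_d$ be the singular values of $v$ and $\sigma_{d+1}=0$. Then $v=\sum(\sigma_j-\sigma_{j+1})v^{(j)}$ with contractions $v^{(j)}$ of rank at most $j$, and so
$$
\|\Psi(v)\|^{1/2}\le\sum_j(\sigma_j-\sigma_{j+1})b_j=\sum_j\sigma_j(b_j-b_{j-1}).
$$
At most seven of the differences $b_j-b_{j-1}$ equal $2$, and the others equal $1$. The Cauchy--Schwarz inequality finishes the proof.
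\qed

\subsection{Completing the Square}

We consider three $d$--tuples of vectors,
$$
\xi_j=\gamma_j\psi,\qquad \varphi_j=i\sum_\mu\chi_j^\mu B_\mu\psi,\qquad \eta_j=-\sum_{a,l}(\omega_a)_{jl}\gamma_l\Omega_a\psi ,
$$
and sum their scalar products over $j$. Define $x,y\ge0$ and $p$ by
$$
x^2=\sum_{\mu\ne\nu}|X_{\mu\nu}\psi|^2,\qquad y^2=\sum_{\mu\ne\nu}|\Omega_{\mu\nu}\psi|^2=4\sum_a|\Omega_a\psi|^2,\qquad p=\sum_{\mu\ne\nu}(X_{\mu\nu}\psi,\Omega_{\mu\nu}\psi).
$$
Then $|p|\le xy$. Directly from the definitions and from $\|\omega_a\|_2^2\le d$ we get
\begin{equation}\label{easy}
|\xi|^2=d,\qquad(\xi,\varphi)=\beta,\qquad(\xi,\eta)=\tfrac14y^2,\qquad|\eta|^2\le d\Big(\sum_a|\Omega_a\psi|\Big)^2\le\tfrac34d\,y^2 .
\end{equation}

\begin{Lemma}\label{products}
We have
$$
|\varphi|^2\le(d+12)\beta-2\sqrt\beta\,\delta-x^2-p,\qquad
(\varphi,\eta)\le p+y^2+\tfrac12\sqrt{(d+21)\beta\delta}\;y .
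$$
\end{Lemma}

\proof
Separating the terms with $\mu=\nu$ we find
$$
|\varphi|^2=d\beta+\sum_{\mu\neq\nu}(\psi,B_\mu X_{\mu\nu}B_\nu\psi)
=d\beta+\sum_{\mu\ne\nu}\big(\psi,\tfrac12X_{\mu\nu}[B_\mu,B_\nu]\psi+[B_\mu,X_{\mu\nu}]B_\nu\psi\big).
$$
By Lemma \ref{comm} this equals $d\beta-x^2-p+6\beta+2\sum_a\ell(I_a^{-1}u\omega_a)$, and Lemma \ref{first} gives the first estimate. Next, $u\omega_a=I_au-z_a$ and the last formula of Lemma \ref{comm} imply
$$
(\varphi,\eta)=-\sum_{a,\mu}(B_\mu(u\omega_a)B_\mu\psi,\Omega_a\psi)=p+y^2+\sum_a\Big(\sum_\mu B_\mu(z_a)B_\mu\psi,\;\Omega_a\psi\Big).
$$
By Lemma \ref{hs} the inner sum has length at most $\|\Psi(z_a)\|^{1/2}\sqrt\beta\le\sqrt{(d+21)\beta}\,\|z_a\|_2$. The second estimate follows from the Cauchy--Schwarz inequality in $a$.
\qed

\noindent{\bf Proof of Theorem \ref{cliff}.}\hskip2mm
Put $\tau=\beta/d$, so that $\tau\ge d+12$. Expanding $|\varphi-\tau\xi+\tau^{-1}\eta|^2\ge0$ with the help of \eqref{easy} and Lemma \ref{products} we obtain
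\begin{equation}\label{square}
\begin{split}
\beta(\tau-d-12)\;\le\;&\Big[-x^2-\Big(1-\frac2\tau\Big)p\Big]+\Big[-2\sqrt\beta\,\delta+\frac{\sqrt{(d+21)\beta\delta}}{\tau}\,y\Big]\\
&+\Big(-\frac12+\frac2\tau+\frac{3d}{4\tau^2}\Big)y^2 .
\end{split}
\end{equation}
Maximizing over $x$ shows that the first bracket is at most $\frac14(1-\frac2\tau)^2y^2$. Maximizing over $\sqrt\delta$ shows that the second is at most $(d+21)\sqrt\beta\,y^2/(8\tau^2)$. Therefore
$$
0\;\le\;\beta(\tau-d-12)\;\le\;\Big(-\frac14+\frac1\tau+\frac1{\tau^2}+\frac{3d}{4\tau^2}+\frac{(d+21)\sqrt d}{8\,\tau^{3/2}}\Big)y^2 .
$$
Now $\tau\ge13$, $\tau^2\ge48d$ and $d(d+21)^2\le\frac76(d+12)^3$. So the coefficient of $y^2$ is less than
$$
-\tfrac14+\tfrac1{12}+\tfrac1{64}+\tfrac9{64}=-\tfrac1{96}.
$$
It follows that $\tau=d+12$ and $y=0$. Then $p=0$, and \eqref{square} forces $\delta=0$.
\qed

\section{The Eigenvalue Estimate}

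Let $f:M^{4n}\to\HP^N$ be a map with $N\ge n$, let $\mathcal S$ be a Dirac bundle, and put $d=4n$. At a point $x\in M$ choose an orthonormal base $\{e_j\}$ and a unitary base $h_1$, $h_2=I_2h_1$ of $\HB_x$. The differential of $f$ is described by the real linear map
$$
u:\R^d\to W=\EB_x,\qquad u_j=A_{e_j}h_1 ,
$$
which has the same singular values as $df_x$. For $w\in W$ let $\iota(w)$ be the adjoint of $w\wedge$ on the complex exterior algebra $\Lambda^*W$. On $\mathcal S_x\otimes\Lambda^*W$ we define
$$
Z_1=i\sum_je_j\cdot\otimes\,\iota(u_j),\qquad Z_2=i\sum_je_j\cdot\otimes\,\iota(I_2u_j),\qquad T(u)=Z_1^*Z_1+Z_2^*Z_2 .
$$
Let $D_0$ be the Dirac operator of $\mathcal S\otimes\Lambda^kV$ formed with the trivial connection on $\Lambda^kV$. It is a direct sum of copies of $D$. By \eqref{conn} a section $\psi$ of the subbundle $\mathcal S\otimes\Lambda^k\EB$ satisfies
\begin{equation}\label{compare}
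D_0\psi=D_{\Lambda^k\EB}\,\psi+i\,h_1\wedge Z_1\psi+i\,h_2\wedge Z_2\psi .
\end{equation}

\begin{Proposition}\label{point}
If $u$ is a contraction and $k\le n$, then
$$
(T(u)\psi,\psi)\le4n(n+3)\,|\psi|^2\qquad\text{for all }\psi\in\mathcal S_x\otimes\Lambda^kW .
$$
If equality holds for some $\psi\ne0$, then $u$ is an isometry onto a quaternionic subspace.
\end{Proposition}

\proof
The operators $\gamma_j=e_j\cdot\Gamma\otimes1$ and $\chi(w)=\Gamma\otimes(\iota(w)+\iota(w)^*)$ define a $*$--representation of the Clifford algebra of $\R^d\oplus W$. Since $\iota(I_1w)=-i\,\iota(w)$, we have $2Z_1=B_0(u)+iB_1(u)$ and $2Z_2=B_2(u)+iB_3(u)$. Thus
$$
\{Z_1,Z_1^*\}+\{Z_2,Z_2^*\}=\tfrac12\Psi(u).
$$
On the other hand, $\{\iota(w),\iota(w')^*\}=\langle w,w'\rangle$ gives
$$
[Z_1,Z_1^*]=-\sum_{j,l}\langle u_j,u_l\rangle\,e_j\cdot e_l\cdot\;-\;2\sum_j\iota(u_j)^*\iota(u_j).
$$
The same formula holds for $Z_2$ with $I_2u_j$ in place of $u_j$. As $I_2$ is antiunitary, the imaginary parts of the hermitean products cancel in the sum of the two commutators. We obtain
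$$
T(u)=\tfrac14\Psi(u)-\|u\|_2^2+\widehat C ,
$$
where $\widehat C$ is the derivation of $\Lambda^*W$ extending the complex linear map $C=\sum_\mu I_\mu uu^tI_\mu^{-1}$. Since $C\le4$, we have $\widehat C\le4k\le d$ on $\Lambda^kW$.

For an isometry $u$, Theorem \ref{cliff} now gives $T(u)\le\frac14d(d+12)=4n(n+3)$, and equality can be attained only if the image is quaternionic. The function $u\mapsto(T(u)\psi,\psi)$ is convex, so the inequality extends to all contractions. The same reasoning on $\R^{d-1}$ shows that contractions with a kernel satisfy
$$
T(u)\le\tfrac14(d-1)(d+11)-(d-1)+d<4n(n+3).
$$
Suppose finally that equality holds for a contraction with a singular value $\sigma<1$. Replace $\sigma$ by a parameter $t\in[-1,1]$. Then $(T\psi,\psi)$ is a convex function of $t$ with an interior maximum, and so it is constant. At $t=0$ this contradicts the last estimate.
\qed

\begin{Theorem}\label{main}
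Let $(M^{4n},g)$, $n\ge1$, be a closed connected oriented Riemannian manifold, and let $f:M\to\HP^N$ be an essential map with $\|df\|\le1$. Then for every Dirac operator $D$ on $M$ the first eigenvalue $\lambda^2$ of $D^2$ satisfies
$$
\lambda^2\;\le\;4n(n+3).
$$
If equality holds, then $f$ is an isometry onto a projective subspace $\HP^n\subset\HP^N$. Conversely, equality holds for the spinor Dirac operator of $\HP^n$.
\end{Theorem}

\proof
By Lemma \ref{index} there are $k\le n$ and a section $\psi\ne0$ of $\mathcal S\otimes\Lambda^k\EB$ with $D_{\Lambda^k\EB}\psi=0$. Equation \eqref{compare} and Proposition \ref{point} give
$$
\lambda^2\int_M|\psi|^2\le\int_M|D_0\psi|^2=\int_M(T(u)\psi,\psi)\le4n(n+3)\int_M|\psi|^2 .
$$

In the limiting case equality holds in Proposition \ref{point} at every point. By unique continuation \cite{Aro}, the section $\psi$ is nonzero on a dense set. On this set, and by continuity everywhere, $df$ is an isometry onto a quaternionic subspace of $T\HP^N$.

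Such an immersion is totally geodesic, by an argument of Gray \cite{Gray}. Indeed, the quaternionic structure of $\HP^N$ is parallel and preserves the tangent and normal spaces. Hence the second fundamental form satisfies $\mathrm{II}(X,IY)=I\,\mathrm{II}(X,Y)$ for each compatible complex structure $I$. For anticommuting $I$ and $J$, symmetry gives
$$
IJ\,\mathrm{II}(X,Y)=\mathrm{II}(IX,JY)=JI\,\mathrm{II}(X,Y),
$$
so $\mathrm{II}=0$. Thus $f$ is a Riemannian covering of a projective subspace $\HP^n$, which is simply connected. The last statement is the computation of \cite{Mil}.
\qed

In particular we obtain an estimate for submanifolds which involves neither the second fundamental form nor the codimension.

\begin{Corollary}
Let $M^{4n}$ be a closed connected spin manifold immersed in $\HP^N$, with the induced metric. If $M$ is not homologous to zero, then either it is a projective subspace or its Dirac operator has an eigenvalue with $\lambda^2<4n(n+3)$.
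\end{Corollary}

\section{Scalar Curvature and Wolf Spaces}

On a spin manifold, Theorem \ref{main} and Friedrich's inequality give $\min\kappa\le4(4n-1)(n+3)$. For $n\ge2$ this is larger than the scalar curvature of $\HP^n$. In this section we prove the sharp bound, which depends only on the connection of $\HB$.

Let $i_1$, $i_2$, $i_3=i_1i_2$ be the unit quaternions in $\mathfrak{su}(2)\subset\mathrm{End}\,\C^2$. We write an $\mathfrak{su}(2)$--valued $2$--form on $\R^d$ as $F_{e_j,e_l}=2\sum_a(\omega_a)_{jl}\,i_a$ with real skew matrices $\omega_a$, and put
$$
\Theta=\sum_a\omega_a\otimes i_a,\qquad K(\Theta)=\sum_a\Omega(\omega_a)\otimes i_a .
$$
Both operators are selfadjoint. We define the \emph{quaternionic comass} of $F$ by
$$
|F|_\HH=\min\{\,t\;:\;t+\Theta\ge0\ \text{ on }\C^d\otimes\C^2\,\}.
$$
It is positive for $F\ne0$, because $\Theta$ is trace free. By \eqref{gram}, the connection induced by a map $f$ satisfies $|F|_\HH\le\|df\|^2$.

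\subsection{The Curvature Endomorphism}

Suppose that $1+\Theta\ge0$. Then $1+\Theta$ is a positive semidefinite quaternionic matrix, hence the Gram matrix of vectors $u_1,\dots,u_d\in W=\HH^d$. These define an isometry $u$, and $\omega_a=u^tI_au$ with $I_aw=-w\,i_a$. The curvature tensor of $\HP^d$ restricts on the image of $u$ to
$$
R_{jlpq}=\sum_\mu(u_j\wedge u_l,\;I_\mu u_p\wedge I_\mu u_q)+2\sum_a(\omega_a)_{jl}(\omega_a)_{pq}.
$$
Its scalar curvature is $\sum R_{jljl}=d(d+8)-3\delta(u)$. The operator $\frac14\sum_\mu\Lambda^2I_\mu$ is the orthogonal projection of $\Lambda^2W$ onto $\mathfrak{sp}(d)$. So the first sum has the form $\sum_s\alpha_s\otimes\alpha_s$ with real skew matrices $\alpha_s$. If $\delta(u)=0$, these span the Lie algebra $\mathfrak{sp}(d/4)$ of skew matrices commuting with all $\omega_a$. As in \cite{GS}, we use the consequence $\sum R_{jlpq}\gamma_j\gamma_l\gamma_p\gamma_q=-2\sum R_{jljl}$ of the Bianchi identity. It reads
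\begin{equation}\label{bianchi}
-\sum_a\Omega_a^2-\tfrac12\sum_s\Omega(\alpha_s)^2=d(d+8)-3\delta(u).
\end{equation}

\begin{Proposition}\label{curv}
If $1+\Theta\ge0$, then $K(\Theta)\le d+8$. If $d+8$ is an eigenvalue, then $\delta(u)=0$, i.e.\ the $\omega_a$ are anticommuting complex structures with $\omega_1\omega_2=\omega_3$.
\end{Proposition}

\proof
Put $\Theta'=\sum[\omega_a,\omega_b]\otimes i_c$, summed over the cyclic permutations $(a,b,c)$ of $(1,2,3)$. Using \eqref{spinlift} we compute
$$
\Theta^2=\sum_a\omega_a^t\omega_a+\Theta',\qquad K(\Theta)^2=-\sum_a\Omega_a^2+4K(\Theta').
$$
The operator $\Theta''=\frac14(\Theta'+2\Theta)$ again satisfies the hypothesis, because
$$
4(1+\Theta'')=(1+\Theta)^2+\sum_a(1-\omega_a^t\omega_a)\ge0 .
$$
From \eqref{bianchi} we get
$$
K(\Theta)^2+8K(\Theta)\le d(d+8)-3\delta(u)+16K(\Theta'').
$$
The set of all $\Theta$ with $1+\Theta\ge0$ is compact. Let $\rho\ge0$ be the maximum of the largest eigenvalue of $K$ on this set. For any $\Theta$ attaining it, evaluation on an eigenvector gives $\rho^2+8\rho\le d(d+8)-3\delta(u)+16\rho$. This is $(\rho-d-8)(\rho+d)\le-3\delta(u)$, and both claims follow.
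\qed

\subsection{The Limiting Manifolds}

An $\SO(3)$--bundle with connection has a locally defined spinor bundle $\HB$, and $|F|_\HH$ is still a globally defined function.

\begin{Theorem}\label{scal}
Let $(M^{4n},g)$, $n\ge2$, be a closed connected oriented Riemannian manifold with scalar curvature $\kappa>0$. Suppose that $M$ carries an $\SO(3)$--bundle with a connection such that at every point
$$
\kappa\;\ge\;16n(n+2)\,|F|_\HH .
$$
\begin{enumerate}
\item[(a)] If $M$ is spin, $\HB$ exists globally and $c_2(\HB)^n[M]\ne0$, then $M$ is homothetic to $\HP^n$.
\item[(b)] If $\SB\otimes\Sym^n\HB$ exists globally and its Dirac operator has nonzero index, then $M$ is quaternionic K\"ahler, and hence a Wolf space.
\end{enumerate}
Conversely, every Wolf space of dimension $4n\ge8$ satisfies the assumptions of (b), with equality.
\end{Theorem}

\proof
In both cases there is a harmonic section $\psi\ne0$ of $\SB\otimes\Sym^q\HB$ for some $q\le n$. In case (a) this follows from Lemma \ref{index}. Put $\gamma_j=i\,e_j\cdot$ and regard $\Sym^q\HB$ as a subbundle of $\HB^{\otimes q}$. The Lichnerowicz formula reads
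$$
D^2=\nabla^*\nabla+\frac\kappa4-\sum_{r=1}^qK_r ,
$$
where $K_r$ is $K(\Theta)$ acting on $\SB$ and on the $r$--th factor. By Proposition \ref{curv} we have $K_r\le4(n+2)|F|_\HH$. Integration shows that $\psi$ is parallel, say of length one, and that all inequalities are equalities. Since $\kappa>0$, we get $q=n$ and $|F|_\HH>0$. Moreover $\Theta=|F|_\HH\sum\omega_a\otimes i_a$, where now the $\omega_a$ form a quaternionic triple at each point.

Let $L_a$ be the action of $i_a$ on $\Sym^n\HB$, and let $J_a=\frac14\Omega(\omega_a)$, which by \eqref{spinlift} is the spin lift of $\omega_a$. The equality just obtained, the Casimir operator of $\Sym^n\HB$ and \eqref{bianchi} give respectively
$$
\sum_a(J_a\psi,L_a\psi)=-n(n+2),\qquad\sum_a|L_a\psi|^2=n(n+2),\qquad\sum_a|J_a\psi|^2+\tfrac1{32}\sum_s|\Omega(\alpha_s)\psi|^2=n(n+2).
$$
Consequently
$$
\sum_a|(J_a+L_a)\psi|^2+\tfrac1{32}\sum_s|\Omega(\alpha_s)\psi|^2=0 .
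$$
So at each point $\psi$ is invariant under $\Sp(n)\times\Sp(1)$, where $\Sp(1)$ acts both on the tangent space and on $\HB$. The same is then true for the parallel $\mathfrak{su}(\HB)$--valued $2$--form
$$
(X,Y)\longmapsto\sum_a(\psi,X\cdot Y\cdot L_a\psi)\,i_a .
$$
Every invariant form of this type is a multiple of $\sum\omega_a\otimes i_a$. By the first of the three identities above, the multiple is a nonzero constant. Thus the $\omega_a$ span a parallel quaternionic structure, isomorphic to the given $\SO(3)$--bundle, and $M$ is a positive quaternionic K\"ahler manifold.

In case (a) the quaternionic structure lifts to $\SU(2)$. By a theorem of Salamon \cite{Sal}, the only compact positive quaternionic K\"ahler manifold with this property is $\HP^n$. In case (b) we use that every compact positive quaternionic K\"ahler manifold is a Wolf space \cite{OAI}, \cite{HLW}. This is the only place where that classification enters.

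Conversely, on a positive quaternionic K\"ahler manifold the curvature of the canonical bundle $\HB$ agrees pointwise with that on $\HP^n$, up to the factor $\kappa/(16n(n+2))$. So $\kappa=16n(n+2)|F|_\HH$. The index in (b) is the Todd genus of the twistor space up to sign, and this equals $1$, see \cite{Sal}, \cite{LS}.
\qed

\begin{Corollary}
Let $M^{4n}$, $n\ge2$, be a closed connected spin manifold with $\kappa\ge16n(n+2)$. Then every essential map $f:M\to\HP^N$ with $\|df\|\le1$ is an isometry onto a projective subspace.
\end{Corollary}

\proof
We have $|F|_\HH\le1$, so Theorem \ref{scal}(a) applies, and its proof gives $\kappa=16n(n+2)$. Hence $M$ is isometric to $\HP^n$, and we are in the limiting case of Theorem \ref{main}.
\qed

\end{document}
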